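# The storage–download tradeoff of private information retrieval with many files

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study private information retrieval (PIR) from $N$ servers, any $T$ of which may collude, as the number of files grows. Storage may be coded jointly across files, and both storage and answers may be nonlinear. For every $T\ge2$ we determine the optimal tradeoff between storage overhead $s$ and download cost $d$. For $T=1$ we prove $(s-1)(d-1)\ge1$, and we give interference alignment schemes that attain equality on a whole interval when $N\ge5$. We determine the $T=1$ tradeoff exactly for linear schemes, and within a factor $121/120$ for arbitrary schemes. As a corollary we prove the asymptotic capacity conjectures of Freij-Hollanti et al. and Tajeddine et al.

## 1. Problem and results

### Model

All random variables are finite-valued. The files $W=(W_1,\dots,W_K)$ are independent and have equal entropy, which we take as the unit. Server $n$ stores a function $Y_n$ of $W$.

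To retrieve file $j$, the user draws queries $Q=(Q_1,\dots,Q_N)$ independently of $W$. Server $n$ returns a function $A_n$ of $(Q_n,Y_n)$. Write $A=(A_1,\dots,A_N)$. We require:

* **Privacy.** If $|S|\le T$, the law of $Q_S$ does not depend on $j$.
* **Decoding.** $H(W_j\mid A,Q)\le\xi$ for every $j$.

The storage overhead and download cost are
$$s=\frac1K\sum_nH(Y_n),\qquad d=\sum_nH(A_n\mid Q_n).$$
The PIR rate is $1/d$.

Fix $1\le T<N$. The region $\mathcal R(N,T)$ consists of all pairs that dominate the limiting costs of some sequence of schemes with $K\to\infty$ and $\xi\to0$. File length and query length are unrestricted.

A scheme is *linear* if the files are uniform vectors over a finite field, each $Y_n$ is linear in $W$, and $A_n$ is linear in $Y_n$ for each query. Restricting to these schemes defines $\mathcal R_{\rm lin}(N,T)$.

### Previous results

**No collusion.** The optimum is known under structural restrictions: replicated storage [3], separately MDS-coded files [4], and uncoded storage [5]. Chan, Ho and Yamamoto [7] found the tradeoff for a particular class of linear schemes. Some non-MDS codes match the MDS rate [8]. Banawan, Arasli and Ulukus [6] achieve the limiting points $(t/k,\ t/(t-k))$ for integers $1\le k<t\le N$.

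Without such restrictions, Tian [9] gave bounds aimed at the two extreme points. Guo, Zhou and Tian [10] gave further bounds and codes, and a regime-wise factor-2 approximation. The restrictions matter, because joint coding [11] and nonlinear coding [12] both help for finite $K$.

**Collusion.** Freij-Hollanti, Gnilke, Hollanti and Karpuk [13] achieve rate $1-(k+T-1)/N$ for every $K$ with $[N,k]$ Reed–Solomon storage, where $1\le k\le N-T$. They conjectured a capacity formula with this limit. Tajeddine et al. [14] extended the asymptotic conjecture to Byzantine and unresponsive servers.

The finite-$K$ formula is false [15]. For $k,T\ge2$, the conjectured limit has been proved for linear schemes that are also "full support-rank" or "strongly linear" [16, 17].

### New results

For $P\subset\mathbb R^2$, let $\langle P\rangle$ be the closed convex hull of $P+\mathbb R_{\ge0}^2$.

**Theorem 1.** For $2\le T<N$,
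$$\mathcal R(N,T)=\Big\langle\Big(\frac Nk,\ \frac N{N-T+1-k}\Big):k=1,\dots,N-T\Big\rangle.$$

Without collusion the answer has a different form. Put $w(\sigma)=\sigma/(\sigma-1)$. Let $\Sigma_2=\{0,1,2\}$ and $\Sigma_3=\{0,1,\frac32,2,3\}$. For $N\ge4$ define
$$\sigma_\pm=\frac{N\pm\sqrt{N^2-4N}}2,\qquad \varphi(x)=1+\frac1{N-1-x}.$$
Let $O$ consist of $0$, $1$ and all their iterates under $\varphi$, and set
$$\Sigma_N=O\cup[\sigma_-,\sigma_+]\cup(N-O).$$
For example, $\Sigma_4=\{2\}\cup\{2\pm2/t:t=1,2,\dots\}$. Finally, put
$$\mathcal P_N=\langle(\sigma,w(\sigma)):\sigma\in\Sigma_N,\ \sigma>1\rangle.$$

**Theorem 2.**

**(a)** $\mathcal R_{\rm lin}(N,1)=\mathcal P_N$.

**(b)** Every $(s,d)\in\mathcal R(N,1)$ satisfies
$$(s-1)(d-1)\ge1.\tag{1}$$
With $c=(N-1)(N-2)$, it also satisfies
$$s,d\ge\tfrac N{N-1},\qquad s+cd\ge N(N-1),\qquad cs+d\ge N(N-1).\tag{2}$$

**(c)** For $N\le3$, $\mathcal R(N,1)=\mathcal P_N$. For $N\ge4$, the least download $d^*(s)$ in $\mathcal R(N,1)$ equals that in $\mathcal P_N$ whenever $s\in\Sigma_N$ or $s\notin(\frac{N-1}{N-2},N-1)$. For all remaining $s$,
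$$1\le(s-1)(d^*(s)-1)\le\tfrac{121}{120}.$$

In particular, $d^*(s)=s/(s-1)$ throughout $[\sigma_-,\sigma_+]$. The bound $d\ge N/(N-1)$ is due to [3], and the end bounds (2) are of the kind studied in [9, 10]. We do not determine whether nonlinear schemes can gain within the factor $121/120$ left in (c).

**Corollary 3.** Every $(s,d)\in\mathcal R(N,T)$ satisfies
$$\frac1s+\frac1d\le1-\frac{T-1}N.$$
Hence, for $k\le N-T$, the asymptotic capacity with $(N,k)$ MDS storage is $1-(k+T-1)/N$, even if joint coding and nonlinear retrieval are allowed. With zero error, $b$ Byzantine servers, $r$ unresponsive servers and $N-2b-r\ge k+T$, it is
$$1-\frac{k+T+2b-1}{N-r}.$$

*Proof.* The inequality defines a convex, upward closed set containing the corners in Theorem 1. For $T=1$ it is (1). MDS storage has $s=N/k$.

For the last claim, any $N'=N-2b-r$ truthful answers determine the file [16, Lemma 1]. So every set of $N'$ servers forms a scheme with overhead $N'/k$, and its download is at least $N'/(N'-k-T+1)-o(1)$. Average over the $N'$-subsets of the $N-r$ responding servers. Reed–Solomon storage attains both bounds [13, 14]. ∎

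### Method

Jafar's blind interference alignment [1] rests on one observation. Repeated symbols collapse into a few dimensions when their channel stays fixed, and remain resolvable when it changes, whatever the channel values are. Sun and Jafar [2] connected this to PIR.

Our construction has a similar structure: we apply matrix-valued query offsets to a code built from projections. For the converses, we repeat retrievals and compare an observer who can see whether the request stays fixed with one who cannot.

The converses also use the copy construction of Zhang and Yeung [20] and the idea of conditioning on samples to remove correlations [21]. Tian [9] had suggested that non-Shannon arguments might be needed. Sections 5 and 6 adapt Harder–Narasimhan filtrations and the reflections used in [18].

### Conventions for the converses

We consider a sequence of schemes with $K\to\infty$, $\xi\to0$ and bounded $d$. The notation $o(1)$ refers to this sequence.

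We often run several retrievals on the same $W$, with independent query randomness. Let $\Gamma$ list all their requested indices and queries. **Entropies involving answers or a random index are implicitly conditioned on $\Gamma$.** Privacy enters through the following fact.

> **(P)** Keep the answers of a prescribed set of at most $T$ servers from each retrieval. If $(X,W)$ is independent of $\Gamma$, the joint entropy of the kept answers given $X$ does not depend on which files are requested.

This holds because that entropy is the expectation of a function of the queries sent to the prescribed sets.

A *copy of $V$ over $X$* has the same conditional law as $V$ given $X$, and is conditionally independent of all earlier variables given $X$.

## 2. The alignment scheme

Take $\ell_n\times k$ matrices $\mathbf G_n$ and $b\times a$ matrices $\mathbf E_n$ over a finite field. Each file is a $k\times b$ matrix. Server $n$ stores $\mathbf G_nW_j$ for every $j$.

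To retrieve file $\theta$, draw independent uniform $b\times a$ matrices $Z_1,\dots,Z_K$. Send server $n$ the matrices
$$Q_{n,j}=Z_j+\mathbf 1_{j=\theta}\mathbf E_n.$$
Each server sees a uniform list, so the scheme is private for $T=1$. The answer is
$$A_n=\sum_j\mathbf G_nW_jQ_{n,j}=\mathbf G_n(\Xi+W_\theta\mathbf E_n),\qquad \Xi=\sum_jW_jZ_j.\tag{3}$$
As in [1], the unwanted files see a constant channel and align into the single matrix $\Xi$. Only the wanted file sees a changing channel. Queries of this form are standard [7, 8]. The task is to choose the matrices so that no downloaded dimension is wasted.

**Example.** Let $N=4$, and let each file be a pair $x,y\in\mathbb F_2^3$. The servers store $(x,y)$, $x$, $y$ and $x+y$. With interference $\alpha,\beta\in\mathbb F_2^2$, take the answers to be
$$(\alpha,\beta),\qquad \alpha+(x_1,x_2),\qquad \beta+(y_2,y_3),\qquad \alpha+\beta+(x_1+y_1,\ x_3+y_3).$$
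These determine $x$ and $y$, so $(s,d)=(5/2,5/3)$. Sharing between the schemes of [6] gives $d=7/4$ at this storage.

The general construction uses two published results.

* **(F1)** [18, Theorem 6] For every rational $\sigma\in\Sigma_N$, there are orthogonal projections $\Pi_1,\dots,\Pi_N$ on some $\mathbb C^k$ with $\sum_n\Pi_n=\sigma I$.
* **(F2)** (See [19, Theorem 1.4].) Suppose square complex matrices $L_i$ satisfy $\dim\sum_iL_iU\ge\dim U$ for every subspace $U$. Then $\sum_iL_i\otimes C_i$ is invertible for some $t$ and some $t\times t$ matrices $C_i$.

The hypothesis of (F2) holds if $\sum L_i^*L_i=\sum L_iL_i^*=\lambda I$ with $\lambda>0$. Indeed, let $U'=\sum L_iU$ and let $P_U,P_{U'}$ be the orthogonal projections. Then
$$\lambda\dim U=\sum_i\operatorname{tr}(P_{U'}L_iP_UL_i^*)\le\sum_i\operatorname{tr}(P_{U'}L_iL_i^*)=\lambda\dim U'.$$

**Proposition 4.** Let $\sigma\in\Sigma_N$ be rational with $\sigma>1$. For every $K$, over every sufficiently large prime field, a zero-error linear scheme achieves $(\sigma,w(\sigma))$.

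*Proof.* Take projections as in (F1). The space $\mathcal H=\bigoplus_n\operatorname{im}\Pi_n$ has dimension $\ell=\sigma k$. Let $P_n$ be its coordinate projections. Define $\mathbf G:\mathbb C^k\to\mathcal H$ by $\mathbf Gv=(\Pi_nv)_n$, with blocks $\mathbf G_n$.

Since $\mathbf G^*\mathbf G=\sigma I$, the operator $R=\mathbf G\mathbf G^*/\sigma$ is the orthogonal projection onto $\operatorname{im}\mathbf G$. Also $P_nRP_n=P_n/\sigma$. So the maps $M_n=(I-R)P_nR$ from $\operatorname{im}R$ to $\ker R$ satisfy
$$\sum_nM_n^*M_n=(1-1/\sigma)R,\qquad \sum_nM_nM_n^*=(I-R)/\sigma.$$

Let $e$ range over the $k\times(\ell-k)$ matrix units. The maps $M_n\otimes e$ act between spaces of equal dimension $k(\ell-k)$. For this family, both sums above equal $\lambda I$ with $\lambda=k(1-1/\sigma)=(\ell-k)/\sigma$. By (F2), there are $a=kt$, $b=(\ell-k)t$ and $b\times a$ matrices $\mathbf E_n$ such that $\sum_nM_n\otimes\mathbf E_n^{\mathsf T}$ is invertible.

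Suppose all answers in (3) vanish. Applying $I-R$ removes $\Xi$ and gives $\sum_nM_n\mathbf GW_\theta\mathbf E_n=0$. Hence $W_\theta=0$, and then $\Xi=0$. So the map $(\Xi,W_\theta)\mapsto A$ is injective. It is square, because $k(a+b)=\ell a$.

Its determinant is therefore a nonzero integer polynomial in the entries of the $\mathbf G_n$ and $\mathbf E_n$. It is nonzero at some integer point, and hence modulo every large prime. The costs are at most $\ell/k=\sigma$ and $\ell a/(kb)=w(\sigma)$. ∎

Splitting files between schemes gives convex combinations, and the rationals in $\Sigma_N$ are dense in $\Sigma_N$. Thus $\mathcal P_N\subseteq\mathcal R_{\rm lin}(N,1)$. Splitting files between the schemes of [13] gives the achievability half of Theorem 1.

## 3. What partial answers can reveal

Let $\theta$ be uniform on $[K]$. An *observation of type* $(S_1,\dots,S_q)$ consists of $q$ independent retrievals of one file, keeping the answers of the server set $S_i$ in retrieval $i$.

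For nonempty $G\subseteq[N]$, call $S$ *$G$-light* if $|S\setminus(G\setminus\{g\})|\le T$ for every $g\in G$. Define
$$u(G)=\frac1K\Big[H(W\mid Y_G)+\sum_{g\in G}H(Y_g\mid Y_{G\setminus\{g\}})\Big].$$

**Lemma 5.** If $Z$ is an observation of file $\theta$ whose $q$ sets are all $G$-light, then
$$H(W_\theta\mid Z)\ge u(G)-o(1).$$
The error term is uniform over types with bounded $q$.

*Proof.* Put $D=qd$, so that $H(Z)\le D$. Throughout, $C$ ranges over the sets $G\setminus\{g\}$ with $g\in G$. Fix integers $r,\ell\ge2$ and put $M=\ell^\ell$. We construct a variable that captures what $Z$ reveals about $W_\theta$ but adds almost nothing to any $Y_C$.

*Step 1: make repetitions nearly independent given each $Y_C$.* Consider independent observations of this type. Given $Y_C$, only the answers of the sets $S_i\setminus C$ matter, and these sets have size at most $T$.

By (P), the entropy $e_C(t)$ of observation $t+1$, given $Y_C$ and the first $t$ observations, does not depend on the requested files. Taking all requests equal shows that $e_C$ is nonincreasing. It takes values in $[0,D]$. So some $\tau\in\{0,M,\dots,(M-1)M\}$ satisfies
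$$\sum_C\big(e_C(\tau)-e_C(\tau+M)\big)\le ND/M.$$

Let $P$ consist of $\tau$ observations of file 1, and let $Z^1,\dots,Z^M$ be observations of file $\theta$. For $t\le M$,
$$t\,e_C(\tau)-ND\le H(Z^1,\dots,Z^t\mid P,Y_C)\le t\,e_C(\tau).\tag{4}$$

*Step 2: choose the number of repetitions.* The function $\psi(t)=I(W_\theta;Z^1,\dots,Z^t\mid P)$ is nondecreasing, with values in $[0,1]$. Choose $b\in\{1,\ell,\dots,\ell^{\ell-1}\}$ with $\psi(\ell b)-\psi(b)\le1/\ell$. Let $X=(Z^1,\dots,Z^{\ell b})$, and split it into blocks $X_1,\dots,X_\ell$ of $b$ observations each.

*Step 3: resample the file.* Let $V$ be a copy of $W_\theta$ over $(X,P,\Gamma)$. The joint law is invariant under permuting the blocks together with their queries. Hence, by (4),
$$\begin{aligned}\ell\,I(V;X_1\mid P,Y_C)&=\sum_i\big[H(X_i\mid P,Y_C)-H(X_i\mid V,P,Y_C)\big]\\&\le ND+I(V;X\mid P,Y_C)\le ND+1.\end{aligned}$$
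The copy property gives
$$I(V;X\mid X_1,P,Y_C)\le H(V\mid X_1,P)-H(V\mid X,P)=\psi(\ell b)-\psi(b)\le1/\ell.$$
Therefore
$$I(V;W\mid P,Y_C)=I(V;X\mid P,Y_C)\le(ND+2)/\ell.$$

Take $r$ conditionally independent such copies $V_1,\dots,V_r$. By the chain rule, for some $0\le t<r$ the tuple $U=(V_1,\dots,V_t)$ satisfies $I(Z^1;V_{t+1}\mid U,P)\le D/r$. Replacing $V_{t+1}$ by $W_\theta$ does not change its joint law with $(U,X,P,\Gamma)$. Thus
$$H(W_\theta\mid Z)\ge H(W_\theta\mid U,P)-D/r.\tag{5}$$
The copies are also conditionally independent given $(W,\Gamma)$, so
$$I(U;W\mid P,Y_C)\le r(ND+2)/\ell.\tag{6}$$

*Step 4: combine all files.* Let $\hat P$ be $P$ together with its queries. Given $(W,\hat P)$, draw $R_1,\dots,R_K$ independently. Here $R_j$ has the conditional law, given $(W,\hat P)$ and $\theta=j$, of $U$ together with the queries of $X$.

Put $R=(\hat P,R_1,\dots,R_K)$. Entropies involving $R$ carry no implicit conditioning. Conditional independence and (6) give
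$$I(R;W\mid Y_C)\le K\eta,\qquad \eta=\frac{M^2D}K+\frac{r(ND+2)}\ell.$$
It follows that conditioning on $R$ lowers each of the at most $N+1$ entropies defining $u(G)$ by at most $K\eta$. Consequently
$$\begin{aligned}K\,H(W_\theta\mid U,P)&=\sum_jH(W_j\mid\hat P,R_j)\ge H(W\mid R)\\&\ge H(W\mid Y_G,R)+\sum_{g\in G}H(Y_g\mid Y_{G\setminus\{g\}},R)\\&\ge K\big(u(G)-(N+1)\eta\big).\end{aligned}$$
Combine this with (5). Let $K\to\infty$, then $\ell\to\infty$, then $r\to\infty$. ∎

## 4. The converse for Theorem 1

Let $T\ge2$ and $m=N-T$. Order the servers uniformly at random. For $0\le k\le m$, let $G_k$ be the first $k+1$ servers and $E_k$ the first $k+T-1$ servers. Since $T\ge2$, we have $G_k\subseteq E_k$. Put
$$c_k=N-|E_k|=N-T+1-k,\qquad u_k=\mathbb E\,u(G_k).$$
For $1\le k\le m$ put $p_k=u_{k-1}-u_k$. These numbers will be the weights of the corner points.

**Storage.** Let $g_k$ be the average of $H(Y_S)/K$ over all $k$-sets $S$. By submodularity, $g_k$ is concave in $k$. We have $u_k=1+kg_{k+1}-(k+1)g_k$. Hence $u_0=1$ and
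$$p_k=k(2g_k-g_{k-1}-g_{k+1})\ge0.$$
The full set $[N]$ is $G_m$-light. So Lemma 5 and decodability give $u_m=o(1)$, that is, $\sum_kp_k=1-o(1)$. Telescoping gives
$$\sum_{k=1}^m\frac{p_k}k=g_1-(g_{m+1}-g_m)\le\frac sN.\tag{7}$$

**Download.** Fix $\gamma>0$, and let $A$ be the answers to a fresh retrieval of $\theta$. For each ordering we build nested observations $U_0,\dots,U_m$ of file $\theta$.

To build $U_k$, start with $U=U_{k-1}$, or with the empty observation if $k=0$. While some $n\notin E_k$ satisfies
$$I(W_\theta;A_{E_k\cup\{n\}}\mid U)>\gamma,$$
take the least such $n$ and append to $U$ the answers of $E_k\cup\{n\}$ in a new retrieval. Each addition lowers $H(W_\theta\mid U)$ by more than $\gamma$, so there are at most $1/\gamma$ additions in all. The type of $U_k$ depends only on the ordered set $E_k$.

Every set in the type of $U_k$ has the form $E_i\cup\{n\}$ with $i\le k$. It has $i+T$ elements and contains the $i+1$ elements of $G_i\subseteq G_k$, so it is $G_k$-light. The set $E_k$ is also $G_k$-light. Lemma 5 therefore gives
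$$H(W_\theta\mid A_{E_k},U_k)\ge u(G_k)-o(1).$$

Define
$$F_k=H(A\mid A_{E_k},U_k,W_\theta),\qquad x_{k,n}=H(A_n\mid A_{E_k},U_k).$$
By decodability,
$$\sum_{n\notin E_k}x_{k,n}\ge H(A\mid A_{E_k},U_k)\ge F_k+u(G_k)-o(1).\tag{8}$$
For $k<m$, let $n$ be the server following $E_k$. The chain rule and the stopping rule give
$$F_k\ge H(A_n\mid A_{E_k},U_k,W_\theta)+F_{k+1}\ge x_{k,n}-\gamma+F_{k+1}.$$

Given the ordered set $E_k$, this server $n$ is uniform among $c_k$ choices. Write $f_k=\mathbb EF_k$. Averaging and using (8),
$$f_k\ge\frac{f_k+u_k}{c_k}+f_{k+1}-\gamma-o(1).$$
Since $c_{k+1}=c_k-1\ge1$, this implies
$$\frac{f_k}{c_k}\ge\frac{f_{k+1}}{c_{k+1}}+u_k\Big(\frac1{c_{k+1}}-\frac1{c_k}\Big)-\gamma-o(1).\tag{9}$$

The server following $E_0$ is uniform on $[N]$, and $x_{0,n}\le H(A_n)$. So (8) also gives $d/N\ge(f_0+u_0)/c_0-o(1)$. Iterating (9) and using $f_m,u_m\ge0$,
$$\frac dN\ge\frac{u_0}{c_0}+\sum_{k=0}^{m-1}u_k\Big(\frac1{c_{k+1}}-\frac1{c_k}\Big)-m\gamma-o(1)\ge\sum_{k=1}^m\frac{p_k}{c_k}-m\gamma-o(1).$$
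The weights $p_k$ do not depend on $\gamma$, and $\gamma$ is arbitrary. Together with (7), this shows that $(s,d)$ asymptotically dominates $\sum_kp_k(N/k,\ N/c_k)$. Theorem 1 follows. ∎

## 5. The general converse without collusion

### Repetition forces redundancy

Put $b=\lfloor K^{1/3}\rfloor$ and $m=b^2$. Choose $b$ independent uniform file indices, and retrieve each of them $b$ times in a row. The request thus follows a block-fading pattern with coherence time $b$.

Let $B_n$ collect the $m$ answers of server $n$, and put $B=(B_1,\dots,B_N)$. Define
$$\Delta(X)=\sum_nH(B_n\mid X)-H(B\mid X),\qquad \varepsilon=\frac{d+1}b+\frac{md}K+\xi=o(1).$$

**Lemma 6.** If $(X,W)$ is independent of $\Gamma$, then
$$\Delta(X)\ge m\big(H(W\mid X)/K-\varepsilon\big).$$

*Proof.* Let $A^t$ be the answers in retrieval $t$, and put
$$f(t)=\sum_nH(A_n^{t+1}\mid A_n^1,\dots,A_n^t,X).$$
By (P), $f$ does not depend on the requests. Hence it is nonincreasing, with values in $[0,d]$. Therefore
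$$\sum_nH(B_n\mid X)=\sum_{t=0}^{m-1}f(t)\ge b\sum_{i=0}^{b-1}f(ib)-bd.\tag{10}$$

Consider block $i\in\{0,\dots,b-1\}$, with requested index $\theta$. Let $P$ be all answers in earlier blocks. Since $\theta$ is a fresh uniform index,
$$H(W_\theta\mid P,X)\ge\frac{H(W\mid P,X)}K\ge h:=\frac{H(W\mid X)-md}K.$$
By symmetry within the block, each of its retrievals satisfies $H(A^t\mid P,X)\le f(ib)$. Decodability then gives
$$H(A^t\mid P,X,W_\theta)\le f(ib)-h+\xi.$$
The wanted file is the same throughout the block, so it is counted only once. The block therefore has entropy at most $1+b(f(ib)-h+\xi)$ given $(P,X)$. Sum over the blocks and subtract from (10). ∎

**Lemma 7.** Let $X_0,\dots,X_J$ be variables which, jointly with $W$, are independent of $\Gamma$. Suppose $X_0$ is constant, $X_j$ determines $X_{j-1}$, and $X_J$ determines $W$. Put $p_j=I(X_j;W\mid X_{j-1})/K$, so that $\sum_jp_j=1$. Suppose $\sigma_1\ge\dots\ge\sigma_J>1$ and $\eta\ge0$ satisfy
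$$\sum_nI(X_j;B_n\mid X_{j-1})\le\sigma_jI(X_j;B\mid X_{j-1})+\eta\qquad(1\le j\le J).\tag{11}$$
Then
$$d\ge\sum_jp_jw(\sigma_j)-w(\sigma_J)(\varepsilon+J\eta).$$

*Proof.* Let $D_j$ be the left side of (11). Then
$$\Delta(X_{j-1})-\Delta(X_j)=D_j-I(X_j;B\mid X_{j-1})\le D_j/w(\sigma_j)+\eta.$$
Since $\Delta(X_J)=0$, Lemma 6 applied to $X_{j-1}$ gives
$$\sum_{i\ge j}\frac{D_i}{m\,w(\sigma_i)}\ge\sum_{i\ge j}p_i-\varepsilon-J\eta.$$
Multiply by $w(\sigma_j)-w(\sigma_{j-1})\ge0$, reading $w(\sigma_0)$ as $0$, and sum over $j$. The left side becomes $\sum_jD_j/m=\sum_nH(B_n)/m\le d$. ∎

### Proof of (1)

Fix $J\ge1$ and $\eta>0$. Put $\delta=(N-1)/J$ and $\sigma_j=N-(j-1)\delta$, so that $\sigma_J=1+\delta$.

Call $X$ *$\sigma$-stable* if every variable $U$ jointly distributed with $(X,W)$ satisfies
$$\sum_nI(U;Y_n\mid X)\le\sigma I(U;W\mid X)+\eta.$$
A constant $X_0$ is $\sigma_1$-stable, because $\sigma_1=N$.

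For $1\le j<J$, choose $U$ so that
$$\sum_nI(U;Y_n\mid X_{j-1})-\sigma_{j+1}I(U;W\mid X_{j-1})$$
is nonnegative and within $\eta$ of its supremum, which is finite. Put $X_j=(X_{j-1},U)$. By the chain rule, $X_j$ is $\sigma_{j+1}$-stable. Nonnegativity gives
$$\sum_nI(X_j;Y_n\mid X_{j-1})\ge(\sigma_j-\delta)Kp_j.$$
Finally put $X_J=(X_{J-1},W)$. The same inequality holds for $j=J$ up to an error $K\xi$, because $\sigma_J-\delta=1$ and $H(W\mid Y_{[N]})\le K\xi$. Summing over $j$,
$$\sum_jp_j\sigma_j\le s+\delta+\xi.$$

To verify (11), fix a value of $\Gamma$. Then each $B_n$ is a function of $Y_n$. Let $U$ be a copy of $X_j$ over $(B,X_{j-1})$. We have
$$I(X_j;B_n\mid X_{j-1})=I(U;B_n\mid X_{j-1})\le I(U;Y_n\mid X_{j-1})$$
and
$$I(U;W\mid X_{j-1})=I(X_j;B\mid X_{j-1}).$$
Since $X_{j-1}$ is $\sigma_j$-stable, (11) follows after averaging over $\Gamma$.

The function $w$ is convex and decreasing on $(1,\infty)$. Lemma 7 therefore gives
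$$d\ge w(s+\delta+\xi)-(1+1/\delta)(\varepsilon+J\eta).$$
Let $\eta\to0$, then $K\to\infty$, then $J\to\infty$. This proves (1). ∎

### Proof of (2)

Put $\beta=\sum_nH(B_n)\le md$. We apply Lemma 6 with three choices of $X$.

First take $X$ constant. Then $H(B)\le\beta-m(1-\varepsilon)$. Since $H(B)\ge\beta/N$, we get $d\ge N/(N-1)-o(1)$.

Next take $X=Y_n$. We have
$$\Delta(Y_n)\le(N-2)H(B\mid Y_n)\le(N-2)\big(H(B)-H(B_n)\big).$$
Sum over $n$ and use the preceding bound on $H(B)$. This gives
$$N-s\le(N-2)\big((N-1)d-N\big)+o(1),$$
which is $s+cd\ge N(N-1)-o(1)$.

Now take $X=Y_G$ with $G=[N]\setminus\{n\}$. Here $\Delta(X)=0$, so $H(Y_G)\ge K(1-\varepsilon)$. Summing over $n$ gives $s\ge N/(N-1)-o(1)$.

The same set $G$ is $G$-light. By decodability and Lemma 5,
$$H(A_n)+\xi\ge H(W_\theta\mid A_G)\ge u(G)-o(1)\ge N-1-\frac{N-2}K\sum_{i\in G}H(Y_i)-o(1).$$
Summing over $n$ gives $cs+d\ge N(N-1)-o(1)$. ∎

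### Proof of Theorem 2(c)

For $N\le3$, the inequalities (2) describe exactly $\mathcal P_N$. This also proves (a) in those cases.

For $N\ge4$, they give the boundary of $\mathcal P_N$ outside $(\frac{N-1}{N-2},N-1)$. At points $s>1$ of $\Sigma_N$, inequality (1) matches Section 2.

Any remaining $s$ lies in a gap of $\Sigma_N$ with endpoints $1+\mu_1<1+\mu_2$ in $[\frac{N-1}{N-2},N-1]$. We claim that $\mu_2/\mu_1\le6/5$. Since $\varphi(x)=w(N-x)$, the involution $w$ preserves $\Sigma_N\cap(1,\infty)$. It sends $1+\mu$ to $1+1/\mu$, so we may assume $s>2$.

For $N=4$, the ratio is $1+\frac2{t(t+3)}$ for some $t\ge2$, which is at most $6/5$. For $N\ge5$, put $\mu=\sigma_+-1$. Then $\mu+1/\mu=N-2\ge3$, and the ratio is at most $(N-2)/\mu=1+\mu^{-2}<6/5$.

The chord joining the two endpoint schemes is achievable. Along it,
$$(s-1)(d-1)\le\frac{(\mu_1+\mu_2)^2}{4\mu_1\mu_2}\le\frac{121}{120}.\qquad∎$$

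## 6. The linear converse

It remains to prove $\mathcal R_{\rm lin}(N,1)\subseteq\mathcal P_N$ for $N\ge4$.

Let $S_1,\dots,S_N$ be subspaces of a finite-dimensional space $V\ne0$ over any field. Call them *semistable of slope $\sigma$* if
$$\sum_n\dim(U\cap S_n)\le\sigma\dim U$$
for every subspace $U$, with equality for $U=V$.

**Lemma 8.** Every such slope lies in $\Sigma_N$.

*Proof.* Slopes lie in $[0,N]$. Taking $U$ to be a nonzero $S_n$ shows that none lies in $(0,1)$.

If $\sigma$ is a slope, then so is $N-\sigma$. To see this, pass to the annihilators in $V^*$ and use
$$\dim(U^\perp\cap S_n^\perp)=\dim U^\perp-\dim S_n+\dim(U\cap S_n).$$

If $\sigma>1$ is a slope, then so is $N-w(\sigma)$. Indeed, semistability forces $\sum_nS_n=V$. So the kernel $Z$ of the sum map $\bigoplus_nS_n\to V$ has dimension $(\sigma-1)\dim V$. Put $Z_n=\{z\in Z:z_n=0\}$.

For a subspace $Z'\subseteq Z$, let $S_n'$ be its coordinate projections and put $t=\sum_n\dim S_n'$. Semistability gives $\dim\sum_nS_n'\ge t/\sigma$, so $\dim Z'\le t-t/\sigma$. Thus $t\ge w(\sigma)\dim Z'$. Equality holds for $Z'=Z$, because $t\le\sigma\dim V$. Since
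$$\sum_n\dim(Z'\cap Z_n)=N\dim Z'-t,$$
the subspaces $Z_n$ are semistable of slope $N-w(\sigma)$.

By the first symmetry, it remains to treat $1<\sigma<\sigma_-$. On this interval the map $\sigma\mapsto N-w(\sigma)$ takes values strictly below $\sigma$, and it tends to $-\infty$ as $\sigma\downarrow1$. Its iterates therefore leave the interval. They are all slopes, so they reach $0$ or $1$. The map is the inverse of $\varphi$, so $\sigma\in O$. ∎

Now take a linear scheme. Identify each linear function of $W$ with its space of linear forms, so that entropy is proportional to dimension.

Start with $X_0=0$. In the quotient by $X_{j-1}$, choose a nonzero subspace $\bar X_j$ maximizing
$$\frac{\sum_n\dim(\bar X_j\cap\bar Y_n)}{\dim\bar X_j},$$
where bars denote images in the quotient. Call the maximum $\sigma_j$, and let $X_j$ be the preimage of $\bar X_j$. Continue until $X_J$ is the whole space.

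The numerator is proportional to $\sum_nI(X_j;Y_n\mid X_{j-1})$. So the chain rule gives $s=\sum_jp_j\sigma_j$, with $p_j$ as in Lemma 7. It also shows that the ratio for $X_{j+1}/X_{j-1}$ is a weighted mean of $\sigma_j$ and $\sigma_{j+1}$, whence $\sigma_{j+1}\le\sigma_j$.

By maximality, the subspaces $\bar X_j\cap\bar Y_n$ of $\bar X_j$ are semistable. Hence $\sigma_j\in\Sigma_N$ by Lemma 8. In particular, either $\sigma_j\le1$ or $\sigma_j\ge N/(N-1)$.

Fix $\Gamma$ and put $U=\bar X_j\cap\bar B$. Then $\bar X_j\cap\bar B_n\subseteq U\cap\bar Y_n$, so maximality gives (11) with $\eta=0$.

Apply Lemma 7 with the numbers $\max(\sigma_j,1+\sqrt\varepsilon)$. Let $p_*$ be the total weight of the indices with $\sigma_j\le1$. For large $K$ we obtain
$$d\ge\sum_{\sigma_j>1}p_jw(\sigma_j)+(p_*-\varepsilon)(1+\varepsilon^{-1/2}).$$
Since $d$ is bounded, $p_*=o(1)$. The last term is at least $-\varepsilon-\sqrt\varepsilon$. So $(s,d)$ asymptotically dominates a convex combination of points $(\sigma,w(\sigma))$ with $\sigma\in\Sigma_N$ and $\sigma>1$. This proves Theorem 2(a). ∎
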